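\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cl}{cl}
\newcommand{\INPUT}{\item[\textbf{Input:}]}
\newcommand{\OUTPUT}{\item[\textbf{Output:}]}

\title{From Spare Probability to Exact Truthfulness:\\
A Short Proof of the Convex Rounding Theorem\\ for Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Dughmi, Roughgarden and Yan: combinatorial auctions with matroid rank sum valuations admit a truthful-in-expectation $(1-1/e)$-approximation mechanism that runs in expected polynomial time with lottery-value queries.

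The main burden of the original proof is to sample from the exact optimum of a convex program. It uses the ellipsoid method, an exponentially small perturbation, and a rarely invoked exponential-time algorithm that pays for the perturbation. We observe that, with $n$ players, Poisson rounding stays feasible when its rates are increased by a factor of $1+\frac1{2n}$. The welfare gained pays for a quadratic perturbation large enough to make projected gradient ascent a contraction at an inverse-polynomial rate. Neither the ellipsoid method nor an exponential-time algorithm is then needed.
\end{abstract}

\section{Introduction}

A central question of \emph{algorithmic mechanism design} is whether an efficient algorithm can keep its approximation guarantee when its input is held by self-interested players. In a combinatorial auction, $m$ items are divided among $n$ players with private valuations, and the goal is to maximize the total value. Dughmi, Roughgarden and Yan~\cite{DRY11} showed that, for \emph{matroid rank sum (MRS)} valuations, the optimal approximation factor $1-1/e$ can be achieved by a truthful-in-expectation mechanism.

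Their mechanism fixes a family of lotteries over allocations and samples from the one with the highest expected welfare. The lotteries come from \emph{Poisson rounding}: given a fractional allocation $x$, item $j$ goes to player $i$ with probability $1-e^{-x_{ij}}$. For MRS valuations the expected welfare is concave in $x$, so the best lottery is the solution of a convex program.

Concavity does not finish the proof. The incentive argument needs a sample from an \emph{exactly} optimal lottery, and a nearly optimal point can be far from every optimal one. In \cite[Appendix~B]{DRY11} this is handled in four stages. First, the ellipsoid method is shown to apply. Second, under a curvature assumption, its guarantee on the objective value is converted into a bound on the distance to the optimum, which permits exact sampling. Third, the rounding scheme is perturbed with probability $2^{-2mn}$ to enforce that assumption. Fourth, since the perturbation lowers the ratio below $1-1/e$, the mechanism is mixed with an exponential-time exact algorithm.

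\subsection{Our Contributions}

We prove the same theorem with one rounding scheme and one fixed-point iteration. The starting point is that Poisson rounding leaves every item unsold with probability $\Omega(1/n)$. The rates of an item can therefore sum to $1+\frac1{2n}$ instead of $1$, which raises the approximation ratio by $\Omega(1/n)$.

We spend this surplus on a perturbation of probability $\Theta(1/n)$ that adds an explicit concave quadratic to the expected welfare. The ratio stays at least $1-1/e$, so there is no loss to repair. Moreover, the eigenvalues of the Hessian now lie within a polynomial factor of one another. A projected gradient step therefore shrinks the distance to the optimum directly, and this distance is what exact sampling needs. Beyond the definition of matroid closure and its basic properties, the only tools are calculus and Euclidean projection.

Several ingredients are taken from \cite{DRY11}: Poisson rounding, optimizing over the output of a rounding scheme, creating curvature by occasionally giving all items to one player, refining the optimum only as far as the random coins require, and sampled VCG payments. Our concavity calculation is a condensed form of theirs. The new step is to use the spare probability to obtain a polynomial condition number at no cost in the ratio. All ingredients are proved below.

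\subsection{Related Work}

The factor $1-1/e$ is the best possible unless $P=NP$, even without incentive constraints; see \cite{KLMM08} and the discussion in \cite{DRY11}. The journal version~\cite{DRY16} extends the theorem to non-negative combinations of gross substitutes valuations. Our proof covers that class too (Appendix~\ref{app:beyond}). Hoefer and Kesselheim~\cite{HK11} carry convex rounding, together with its conditioning argument, over to spectrum auctions. Esfandiari and Hajiaghayi~\cite{EH26} use the concavity of Poisson-rounded rank for prophet secretary problems, deriving it through the same block structure of the Hessian.

The closest attempt to simplify the optimization is due to Dughmi, Roughgarden, Vondr\'ak and Yan~\cite{DRVY11}. They replace the ellipsoid method by a gradient-based local search that needs only value queries, but their mechanism is only approximately truthful and has ratio $1-1/e-\eps$. Elbassioni, Mehlhorn and Ramezani~\cite{EMR14} likewise give a more practical, approximately truthful version of the Lavi--Swamy framework. We keep exact truthfulness and the ratio $1-1/e$, in the oracle model of \cite{DRY11}.

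Using a total rate above $1$ has a precedent in algorithms without incentives. Feldman, Naor and Schwartz~\cite{FNS11} run a continuous greedy process beyond time $1$ to obtain the ratio $1-(1-1/n)^n$ for submodular welfare. The two lemmas of Section~\ref{sec:framework} are classical; see \cite{Polyak87} for the first and \cite{Devroye86} for the technique of the second.

\section{Preliminaries}

\subsection{Combinatorial Auctions and Matroid Rank Sums}

An \emph{allocation} $(S_1,\ldots,S_n)$ consists of disjoint subsets of $[m]$. Its \emph{welfare} is $\sum_i v_i(S_i)$, where $v_i:2^{[m]}\to\RR_{\ge0}$ is the valuation of player $i$. We write $\mathrm{OPT}$ for the maximum welfare, $S+j$ for $S\cup\{j\}$, and
\[
\Delta_j u(S)=u(S+j)-u(S)
\]
for the marginals of a set function $u$.

A valuation is a \emph{matroid rank sum} if it is a non-negative linear combination of rank functions of matroids on $[m]$. Such a valuation vanishes on $\emptyset$, is monotone, and is submodular, meaning that $\Delta_jv(S)$ is non-increasing in $S$.

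The \emph{closure} of $S$ in a matroid with rank function $\rho$ is $\cl(S)=\{j:\Delta_j\rho(S)=0\}$. Outside the closure, $\Delta_j\rho(S)=1$. Closure is monotone and idempotent, and satisfies the exchange axiom: if $j\in\cl(S+k)\setminus\cl(S)$, then $k\in\cl(S+j)$ (see \cite{Oxley}).

\subsection{Lotteries and Oracles}

For a set function $u$ and $q\in[0,1]^m$, let $F_u(q)=\Ex[u(R)]$, where $R$ contains each item $j$ independently with probability $q_j$. A \emph{lottery-value query} to player $i$ returns $F_{v_i}(q)$. Integral $q$ give ordinary value queries.

Since valuations are real-valued, we charge unit cost for a query and for an arithmetic operation or comparison on its answer. All other computation uses finite precision and fair random bits.

\subsection{Mechanism Design Basics}

A mechanism is \emph{truthful-in-expectation} if, whatever the others report, a truthful report maximizes each player's expected value minus expected payment. An allocation rule $\A$ is \emph{maximal-in-distributional-range (MIDR)}~\cite{DD09} if it samples from a distribution of maximum expected reported welfare within a family that does not depend on the reports. The following is the usual VCG argument.

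\begin{lemma}\label{lem:vcg}
An MIDR rule $\A$ can be made truthful-in-expectation using $n$ further runs of $\A$ and $O(n^2)$ value queries.
\end{lemma}
\begin{proof}
Let $S$ be the allocation chosen on reports $v$. For player $i$, draw $T$ from $\A$ with $v_i$ replaced by the zero valuation, and charge $\sum_{k\ne i}v_k(T_k)-\sum_{k\ne i}v_k(S_k)$. The first sum does not depend on $i$'s report. Up to this term, $i$'s expected utility is the expected welfare of $S$, measured by $i$'s true valuation and the others' reports. A truthful report makes $\A$ maximize this quantity over the whole family.
\end{proof}

\section{Exact Sampling Framework}\label{sec:framework}

We need to run a rounding scheme at a point $x^*$ that we can only approximate. The first lemma supplies the approximations, and the second turns them into exact random decisions.

Norms are Euclidean. For a compact convex set $\R$, let $\Pi(z)$ be the point of $\R$ nearest to $z$. Recall that $\Pi$ is $1$-Lipschitz, and that $y\in\R$ equals $\Pi(z)$ exactly when $\langle z-y,y'-y\rangle\le0$ for all $y'\in\R$.

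\begin{lemma}\label{lem:contract}
Let $g$ be smooth, with $-I\preceq\nabla^2g\preceq-\gamma I$ on $\R$ for some $\gamma\in(0,1]$. Let $x^*$ maximize $g$ over $\R$. Then for all $x\in\R$,
\[
\|\Pi(x+\nabla g(x))-x^*\|\le(1-\gamma)\|x-x^*\|.
\]
\end{lemma}
\begin{proof}
Optimality gives $\langle\nabla g(x^*),y'-x^*\rangle\le0$ for all $y'\in\R$, so $x^*=\Pi(x^*+\nabla g(x^*))$. The map $x\mapsto x+\nabla g(x)$ has a symmetric Jacobian with eigenvalues in $[0,1-\gamma]$, so it is $(1-\gamma)$-Lipschitz on $\R$. Composing with $\Pi$ preserves this bound.
\end{proof}

\begin{lemma}\label{lem:compare}
Suppose that, for every integer $t\ge1$, a real number $\theta$ can be computed to within $2^{-t}$ in time $\poly(n,m,t)$. Let $U$ be uniform on $[0,1]$, revealed bit by bit. Then we can decide whether $U<\theta$, without error, in expected time $\poly(n,m)$.
\end{lemma}
\begin{proof}
In round $t=1,2,\ldots$, approximate both $U$ and $\theta$ to within $2^{-t}$. Stop if the approximations differ by more than $2^{1-t}$, in which case their order is that of $U$ and $\theta$. Round $t$ fails to stop only if $|U-\theta|\le2^{2-t}$, which has probability at most $2^{3-t}$. The expected time is at most $\sum_{t\ge1}2^{4-t}\poly(n,m,t)=\poly(n,m)$.
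\end{proof}

\section{Combinatorial Auctions}

We now prove the main theorem of \cite{DRY11}.

\begin{theorem}\label{thm:main}
Combinatorial auctions with MRS valuations admit a truthful-in-expectation mechanism that uses lottery-value queries, runs in expected time $\poly(n,m)$, and has expected welfare at least $(1-1/e)\,\mathrm{OPT}$.
\end{theorem}

Section~\ref{sec:scheme} defines the rounding scheme and proves its approximation guarantee (Lemma~\ref{lem:approx}). Section~\ref{sec:curv} bounds the curvature of its expected welfare (Lemma~\ref{lem:curv}). Section~\ref{sec:sample} combines this bound with Section~\ref{sec:framework} to sample from the best lottery.

\subsection{The Rounding Scheme}\label{sec:scheme}

Set
\[
c=1+\frac1{2n},\qquad \eps=\frac1{9n},\qquad
\R=\Big\{x\in\RR_{\ge0}^{n\times m}:\ \sum_i x_{ij}=c\text{ for all }j\Big\},\qquad
\beta(x)=1-\frac{\|x\|^2}{4m}.
\]
On $\R$ we have $\|x\|^2\le mc^2\le9m/4$, so $0\le\beta(x)\le1$. Although $c>1$, the Poisson probabilities of each item still sum to at most $1$:
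\begin{equation}\label{eq:feasible}
\sum_i(1-e^{-x_{ij}})\le n(1-e^{-c/n})\le1.
\end{equation}
The first inequality is Jensen's. The second is trivial for $n=1$, and for $n\ge2$ it follows from $c/n=\frac1n+\frac1{2n^2}\le-\ln(1-\frac1n)$.

\begin{algorithm}[ht]
\caption{The Rounding Scheme}\label{alg:round}
\begin{algorithmic}[1]
\INPUT A point $x\in\R$.
\OUTPUT An allocation.
\STATE Draw $U_0,U_1,\ldots,U_m$ independently and uniformly from $[0,1]$.
\IF{$U_0<\eps$}
\STATE Give all items to the first player $i$ with $U_0<\eps\beta(x)\,i/n$, if there is one.
\ELSE
\STATE Give each item $j$ to the first player $i$ with $U_j<\sum_{k\le i}(1-e^{-x_{kj}})$, if there is one.
\ENDIF
\end{algorithmic}
\end{algorithm}

Each player wins all items through line~3 with probability $\eps\beta(x)/n$. Conditioned on line~5 being run, \eqref{eq:feasible} shows that player $i$ receives each item $j$ independently with probability $1-e^{-x_{ij}}$. Write
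\[
G_u(y)=F_u(1-e^{-y_1},\ldots,1-e^{-y_m}),\qquad V=\sum_iv_i([m]),
\]
and let $x_i$ be the $i$th row of $x$. The expected welfare of Algorithm~\ref{alg:round} is then
\begin{equation}\label{eq:f}
f(x)=(1-\eps)\sum_iG_{v_i}(x_i)+\frac{\eps V}{n}\,\beta(x).
\end{equation}

Our allocation rule runs Algorithm~\ref{alg:round} at a maximizer $x^*$ of $f$ over $\R$. Neither $\R$ nor the algorithm depends on the reports, so this rule is MIDR. If $V=0$, all valuations vanish and we take $x^*_{ij}=c/n$. From now on assume $V>0$.

\begin{lemma}\label{lem:approx}
$f(x^*)\ge(1-1/e)\,\mathrm{OPT}$.
\end{lemma}
\begin{proof}
By monotonicity, some optimal allocation $(S_1,\ldots,S_n)$ assigns every item. Let $x_{ij}=c$ for $j\in S_i$ and $x_{ij}=0$ otherwise, so that $x\in\R$. Let $R$ keep each item of $S_i$ independently with probability $p=1-e^{-c}$. Adding the items in order and using submodularity,
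\[
G_{v_i}(x_i)=p\sum_{j\in S_i}\Ex\big[\Delta_jv_i(R\cap[j-1])\big]
\ge p\sum_{j\in S_i}\Delta_jv_i(S_i\cap[j-1])=p\,v_i(S_i).
\]
Hence $f(x^*)\ge f(x)\ge(p-\eps)\,\mathrm{OPT}$. Finally, since $1-e^{-z}\ge z/(1+z)$ for $z\ge0$,
\[
p-(1-1/e)=\frac{1-e^{-1/(2n)}}{e}\ge\frac1{e(2n+1)}\ge\frac1{9n}=\eps.\qedhere
\]
\end{proof}

\subsection{Curvature for Matroid Rank Sum Valuations}\label{sec:curv}

\begin{lemma}\label{lem:curv}
Let $g=f/(2mV)$ and $\gamma=1/(6nm)^2$. Then $-I\preceq\nabla^2g\preceq-\gamma I$ on $\R$.
\end{lemma}
\begin{proof}
Let $u$ be any set function, let $y\in\RR^m_{\ge0}$, and put $q_j=1-e^{-y_j}$. Since $F_u$ is affine in $q_j$ and $dq_j/dy_j=1-q_j$,
\begin{equation}\label{eq:grad}
\partial_jG_u(y)=F_u(q\text{ with }q_j\text{ set to }1)-F_u(q)=G_{\Delta_ju}(y).
\end{equation}
Applying this twice shows that $-\nabla^2G_v(y)$ is an average, over sets $S$, of the matrices
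\[
A^v_S(j,k)=-\Delta_k\Delta_jv(S)=\Delta_jv(S)-\Delta_jv(S+k).
\]

For a rank function $\rho$, the entry $A^\rho_S(j,k)$ is $1$ if $j\in\cl(S+k)\setminus\cl(S)$, and $0$ otherwise. By the exchange axiom, this condition is equivalent to $\cl(S+j)=\cl(S+k)\ne\cl(S)$. Grouping the items by the value of $\cl(S+j)$, we get for every $h\in\RR^m$
\[
h^{T}A^\rho_Sh=\sum_{C\ne\cl(S)}\Big(\sum_{j:\ \cl(S+j)=C}h_j\Big)^2\ge0.
\]
By linearity, $A^{v_i}_S$ is positive semi-definite. Its diagonal entries are $\Delta_jv_i(S)\le V$, so its trace, and hence each of its eigenvalues, is at most $mV$. Thus $0\preceq-\nabla^2G_{v_i}\preceq mV\,I$.

The functions $G_{v_i}(x_i)$ involve disjoint variables, so the first term of \eqref{eq:f} contributes a matrix between $0$ and $mV\,I$ to $-\nabla^2f$. The second term contributes exactly $\frac{\eps V}{2nm}I=2mV\gamma\,I$, which is at most $mV\,I$. Dividing by $2mV$ gives the lemma.
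\end{proof}

\subsection{Sampling at the Optimum}\label{sec:sample}

By Lemma~\ref{lem:curv}, the maximizer $x^*$ is unique and Lemma~\ref{lem:contract} applies to $g$.

\begin{lemma}\label{lem:estimate}
For $\eta\in(0,1)$, a point of $\R$ within distance $\eta$ of $x^*$ can be computed in time $\poly(n,m,\log(1/\eta))$.
\end{lemma}
\begin{proof}
Let $\delta=\gamma\eta/2$. Start at $x^0_{ij}=c/n$ and set $x^{s+1}=\Pi(z^s)$, where $z^s$ is a rational vector within distance $\delta$ of $x^s+\nabla g(x^s)$. By Lemma~\ref{lem:contract},
\[
\|x^{s+1}-x^*\|\le(1-\gamma)\|x^s-x^*\|+\delta.
\]
The diameter of $\R$ is at most $3m$, so $\|x^s-x^*\|\le3me^{-\gamma s}+\delta/\gamma$. This is at most $\eta$ after $\lceil\gamma^{-1}\ln(6m/\eta)\rceil$ steps.

Each step takes polynomial time. By \eqref{eq:f} and \eqref{eq:grad}, a coordinate of $\nabla g$ needs two lottery-value queries. The partial derivatives of $F_{v_i}/V$ lie in $[0,1]$, so it suffices to specify the query points, and each coordinate of $z^s$, to $O(\log(nm/\delta))$ bits. The projection is $\Pi(z)_{ij}=\max\{z_{ij}-\tau_j,0\}$, where the rational number $\tau_j$ makes column $j$ sum to $c$ and is found by sorting that column.
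\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output of Algorithm~\ref{alg:round} at $x^*$ is determined by $nm+n+1$ comparisons, each between a uniform variable and a threshold $\theta(x^*)$. Every threshold $\theta$ is an explicit $n$-Lipschitz function on $\R$. By Lemma~\ref{lem:estimate}, we can therefore compute $\theta(x^*)$ to within $2^{-t}$ in time $\poly(n,m,t)$. Decide all the comparisons by Lemma~\ref{lem:compare}, storing the bits of $U_0,\ldots,U_m$ as they are revealed. This runs our MIDR rule exactly, in expected time $\poly(n,m)$. Lemma~\ref{lem:approx} gives the approximation ratio, and Lemma~\ref{lem:vcg} supplies the payments.
\end{proof}

\appendix

\section{Extensions}\label{app:beyond}

Neither extension below is needed for Theorem~\ref{thm:main}.

\subsection{Sums of Gross Substitutes Valuations}

The proof used only that each valuation $v$ is normalized, monotone and submodular, and that the matrices $A^v_S$ are positive semi-definite. These properties are preserved by non-negative combinations. To recover the more general auction theorem of \cite{DRY16}, it therefore suffices to check them for a normalized monotone gross substitutes valuation $v$.

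By \cite{RGP02}, such a $v$ is submodular and satisfies, for all $S$ and all distinct $j,k,\ell\notin S$,
\[
v(S+j+k)+v(S+\ell)\le\max\{v(S+j+\ell)+v(S+k),\ v(S+k+\ell)+v(S+j)\}.
\]
In terms of the symmetric non-negative matrix $A=A^v_S$, this says that
\[
A(j,k)\ge\min\{A(j,\ell),A(\ell,k)\}.
\]
The same inequality holds for all other triples, because rows indexed by $S$ vanish and monotonicity gives $A(j,j)\ge A(j,\ell)$.

We finish with the standard level-set argument for ultrametrics. For each $\tau>0$, the relation $A(j,k)\ge\tau$ is symmetric and transitive. Its indicator matrix $B_\tau$ thus consists of disjoint all-ones diagonal blocks and zeros, and is positive semi-definite. Hence so is $A=\int_0^\infty B_\tau\,d\tau$.

\subsection{Few Players}

For $n\ge2$, inequality~\eqref{eq:feasible} holds whenever $0<c\le n\ln\frac n{n-1}$, and this bound is below $3/2$. Let $\eps\in(0,1/2)$ be any rational number, and choose such a $c$ within $\eps$ of the bound, using $O(\log(1/\eps))$ bits. The same proof, with $\gamma=\eps/(4nm^2)$, gives a truthful-in-expectation mechanism with ratio at least $1-(1-1/n)^n-2\eps$ and expected running time $\poly(n,m,1/\eps)$.

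\end{document}
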